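\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\Pro}{\mathcal P}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title[Bifurcation of axisymmetric capillary water waves]{A short proof of local and global bifurcation for axisymmetric capillary water waves with vorticity and swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local and global bifurcation theorems of Erhardt, Wahl\'en and Weber for steady waves on a capillary jet with general vorticity and swirl, under the original hypotheses. The laminar flow is continued beyond its surface and subtracted before the domain is flattened, so that the linearisation can be read off directly. A rank-one factorisation then yields the kernel, the transversality condition and the change of index together. Stagnation points in the flow are allowed.
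\end{abstract}
\maketitle

\section{Introduction}

A liquid jet is held together by surface tension, and steady waves can travel along it. For irrotational flow, such waves were computed by Vanden-Broeck, Miloh and Spivack \cite{VMS}. When vorticity and swirl are present, axial symmetry reduces the steady Euler equations to a semilinear elliptic equation for Stokes' stream function. The wave problem then resembles its planar counterpart, where bifurcation theory now covers flows with stagnation points and critical layers (see for example \cite{EEW,Varholm,WW1,WW2}).

The corresponding axisymmetric theory is due to Erhardt, Wahl\'en and Weber \cite{EWW}. They proved that a curve of small waves leaves the family of laminar jets at a simple root of a dispersion relation \cite[Theorem 4.6]{EWW}. They also proved that this curve lies in a continuum which is unbounded, returns to the laminar jets, or pinches off at the axis \cite[Theorem 6.2]{EWW}. Continua issuing from static unduloids were later found by Otsetova, Wahl\'en and Weber \cite{OWW}. We know of no other proof of the two theorems in \cite{EWW}.

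Most of the work in \cite{EWW} concerns the linearisation. Following \cite{WW1}, the problem is flattened and written as a fixed point equation containing the solution operator of a Dirichlet problem. This operator is differentiated with respect to the surface, and the result is simplified by an isomorphism which introduces the good unknown of Alinhac \cite{Alinhac} and Lannes \cite{Lannes}, as in \cite{EEW,Varholm}. A symmetry relation is then established in order to describe the range, and a further computation identifies the transversality condition.

In this paper we prove both theorems without any of these computations. We keep from \cite{EWW} the use of Ni's passage to five dimensions \cite{Ni} and the idea of obtaining a compact perturbation of the identity from surface tension. The simplification comes from three changes.

First, the laminar stream function extends to all radii and so solves the interior equation in \emph{every} domain. If it is subtracted before flattening, the surface does not appear in the linearised interior equation. The same device is used to compute linearised operators for overdetermined problems by Pacard and Sicbaldi \cite{PS} and Sicbaldi \cite{Sicbaldi}. Here it defines the unknown of the global problem, which is a nonlinear version of the good unknown.

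Second, we obtain the compact perturbation of the identity by applying the inverse of the principal part to the whole system. This factor never has to be differentiated explicitly. With the logarithm of the radius as an unknown, the resulting map is defined on an entire Banach space, and no exhaustion by open subsets is needed.

Third, we solve the linearised problem with a sinusoidal pressure on the surface. This takes no more work than finding the kernel. Combined with a rank-one correction (Schmidt's classical device, see \cite{VT}), it also gives the transversality condition and the change of index.

Besides linear Schauder theory and the maximum principle, we rely on the theorems of Crandall--Rabinowitz and of Rabinowitz and on basic properties of the Leray--Schauder index. These tools also underlie \cite{EWW}, and no result of that paper is used.

The paper is organised as follows. Section~\ref{sec:problem} contains the equations, and Section~\ref{sec:prelim} the trivial solutions and the reformulation. Local bifurcation is treated in Section~\ref{sec:local}, which ends with Theorem~\ref{thm:local}. The global result is Theorem~\ref{thm:global} in Section~\ref{sec:global}; it comes out slightly stronger than the original. We do not revisit the discussion in \cite[Section 5]{EWW} of when the hypotheses hold and, as in \cite{EWW}, the surface is always a graph over the axis.

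\section{Description of the problem}\label{sec:problem}

Fix a mean radius $d>0$, a coefficient of surface tension $\sigma>0$, a period $L=2\pi/\nu$ and an exponent $\alpha\in(0,1)$. Let $\T=\R/L\mathbb Z$, write $\langle g\rangle$ for the mean over $\T$, and put $\Pro g=g-\langle g\rangle$. In cylindrical coordinates moving with the wave, the fluid occupies the region $r<R(z)=d+\eta(z)$, where $\langle\eta\rangle=0$. The radial, angular and axial velocities are $\Psi_z/r$, $F(\Psi)/r$ and $-\Psi_r/r$. The stream function $\Psi(r,z)$ vanishes on the axis and satisfies
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi_{rr}-\frac1r\Psi_r+\Psi_{zz}&=-r^2\gamma(\Psi)-(FF')(\Psi)&&\text{for }0<r<R,\\
\Psi&=m&&\text{for }r=R,\\
\frac{\Psi_r^2+\Psi_z^2+F(\Psi)^2}{2r^2}-\sigma\kappa&=Q&&\text{for }r=R,
\end{aligned}
\end{equation}
with constants $m$, $Q$ and with the mean curvature
\[
\kappa=\frac{R_{zz}}{(1+R_z^2)^{3/2}}-\frac1{R(1+R_z^2)^{1/2}}.
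\]
Our standing assumptions are those of \cite{EWW}:
\begin{equation}\label{eq:ass}
\gamma\in C^{2,1}_{\mathrm{loc}}(\R),\quad F\in C^{3,1}_{\mathrm{loc}}(\R),\quad F(0)=0,\quad \gamma',\,(FF')'\in L^\infty(\R).
\end{equation}

As in \cite{Ni,EWW}, write $\Psi=r^2\psi$ and regard $r$ as $|x|$ with $x\in\R^4$. Then $\psi$ is a function on
\[
\Omega_R=\{(x,z)\in\R^4\times\T:|x|<R(z)\}.
\]
Since $\Psi=m$ implies $\Psi_z=-R_z\Psi_r$ on the surface, \eqref{eq:Psi} becomes
\begin{equation}\label{eq:psi}
\begin{aligned}
\Delta\psi+f(r,\psi)&=0&&\text{in }\Omega_R,\\
\psi&=m/R^2&&\text{on }\partial\Omega_R,\\
\frac{1+R_z^2}{2}(2\psi+r\psi_r)^2+\frac{F(m)^2}{2R^2}-\sigma\kappa&=Q&&\text{on }\partial\Omega_R.
\end{aligned}
\end{equation}
Here $\Delta$ is the five-dimensional Laplacian and
\[
f(r,\psi)=\gamma(r^2\psi)+\frac{(FF')(r^2\psi)}{r^2}
=\gamma(r^2\psi)+\psi F'(r^2\psi)\int_0^1F'(tr^2\psi)\,\mathrm dt.
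\]
By \eqref{eq:ass} we have $f\in C^{2,1}_{\mathrm{loc}}(\R^2)$, and $f_\psi=r^2\gamma'(r^2\psi)+(FF')'(r^2\psi)$ is bounded as long as $r$ is bounded.

All function spaces below consist of functions that are even in $z$ and radial in the four-dimensional variable. A subscript $0$ indicates zero mean over $\T$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trivial solutions}
The laminar flows are the solutions of
\begin{equation}\label{eq:ode}
\psi_{rr}+\frac3r\psi_r+f(r,\psi)=0,\qquad\psi(0)=\lambda,\quad\psi_r(0)=0,
\end{equation}
where $\lambda\in\R$ is the bifurcation parameter. We need them for all $r$.

\begin{lemma}\label{lem:ode}
Problem \eqref{eq:ode} has a unique solution $\psi^\lambda\in C^2(\R)$, which is even. The functions $\psi^\lambda$, $\psi^\lambda_r/r$ and $\psi^\lambda_{rr}$ are of class $C^{2,1}_{\mathrm{loc}}$ in $(\lambda,r)\in\R^2$.
\end{lemma}

\begin{proof}
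Integrating $(r^3\psi_r)_r=-r^3f$ twice, we see that $\psi$ solves \eqref{eq:ode} between $0$ and $r$ if and only if $g(s)=\psi(rs)$ is a continuous solution of
\[
g(s)=\lambda-\frac{r^2}2\int_0^st\Big(1-\frac{t^2}{s^2}\Big)f(rt,g(t))\,\mathrm dt,\qquad0\le s\le1.
\]
For bounded $r$ and large $M$, the right-hand side is a uniform contraction of $C([0,1])$ in the norm $\max_s\e^{-Ms}|g(s)|$. It is even in $r$, and it is a $C^2$ function of $(\lambda,r,g)$ with locally Lipschitz second derivative. By the implicit function theorem, its unique fixed point has the same regularity in $(\lambda,r)$. The assertions now follow from $\psi^\lambda(r)=g(1)$, from $\psi_r^\lambda(r)/r=-\int_0^1t^3f(rt,g(t))\,\mathrm dt$, and from \eqref{eq:ode}.
\end{proof}

The Hessian of $x\mapsto\psi^\lambda(|x|)$ is $(\psi^\lambda_r/r)I+(\psi^\lambda_{rr}-\psi^\lambda_r/r)\,x\otimes x/r^2$. It is locally Lipschitz, because the second bracket vanishes at $r=0$. Thus $\psi^\lambda$ is a $C^{2,1}_{\mathrm{loc}}$ solution of $\Delta\psi+f(r,\psi)=0$ on all of $\R^4\times\T$. (In \cite{EWW} the symbol $\psi^\lambda$ denotes the rescaled function $s\mapsto\psi^\lambda(ds)$.) We put
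\[
m(\lambda)=d^2\psi^\lambda(d),\qquad U^\lambda=2\psi^\lambda+r\psi_r^\lambda,\qquad c(\lambda)=U^\lambda(d),
\]
so that $-U^\lambda$ is the axial velocity. Equation \eqref{eq:ode} says that $U^\lambda_r=-rf(r,\psi^\lambda)$. In particular,
\begin{equation}\label{eq:Ur}
d\,U^\lambda_r(d)=-(d^2\gamma+FF')(m(\lambda)).
\end{equation}

\subsection{The set of solutions}
We state the results in the coordinates and the norm of \cite{EWW}. The substitution $x=R(z)y$ maps the cylinder $\Omega=\{|y|<1\}\times\T$ onto $\Omega_R$, and we write $s=|y|$. Let
\[
X=C_0^{2,\alpha}(\T)\times\big(C^{0,\alpha}(\overline\Omega)\cap H^1(\Omega)\big).
\]
We call $(\lambda,\eta,\phi)\in\R\times X$ a \emph{solution} if $R=d+\eta>0$ and the function $\psi$ given by
\begin{equation}\label{eq:phi}
\psi(Rs,z)=\phi(s,z)+d^2R^{-2}\psi^\lambda(ds)
\end{equation}
belongs to $C^{2,\alpha}(\overline{\Omega_R})$ and satisfies \eqref{eq:psi} with $m=m(\lambda)$ and some $Q\in\R$. The solutions $(\lambda,0,0)$ are called \emph{trivial}. These are exactly the solutions studied in \cite{EWW}. The condition $\phi|_{s=1}=0$, which is built into the space there, holds for each of them.

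\subsection{New unknowns}
For the proofs we replace $(\eta,\phi)$ by $v=(h,w)$, where
\begin{equation}\label{eq:new}
R=\frac{d\,\e^h}{\langle\e^h\rangle},\qquad\psi(Rs,z)=\psi^\lambda(Rs)+w(s,z),
\end{equation}
and
\[
v\in Y=C_0^{2,\alpha}(\T)\times C^{2,\alpha/2}(\overline\Omega).
\]
The smaller exponent for $w$ will provide compactness. Every positive $R\in C^{2,\alpha}(\T)$ of mean $d$ comes from exactly one $h$, namely $h=\Pro\log R$. In the variables $(y,z)$ the Laplacian is
\[
\Delta_h=R^{-2}\Delta_y+(\partial_z-h_z\,y\cdot\nabla_y)^2.
\]
Since $\psi^\lambda$ solves the interior equation and $r\partial_r=s\partial_s$, problem \eqref{eq:psi} with $m=m(\lambda)$ and unspecified $Q$ reads $\GG(\lambda,v)=0$, where
\begin{align*}
\GG_1&=\Delta_hw+f\big(Rs,\psi^\lambda(Rs)+w\big)-f\big(Rs,\psi^\lambda(Rs)\big),\\
\GG_2&=w+\psi^\lambda(R)-m(\lambda)R^{-2},\\
\GG_3&=\Pro\Big[\frac{1+R_z^2}2\big(U^\lambda(R)+2w+w_s\big)^2+\frac{F(m(\lambda))^2}{2R^2}-\sigma\kappa\Big].
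\end{align*}
In second and third components, $w$ and $w_s$ are always evaluated at $s=1$. Clearly $\GG(\lambda,0)=0$. We regard $\GG$ as a map from $\R\times Y$ to
\[
W=C^{0,\alpha/2}(\overline\Omega)\times C^{2,\alpha/2}(\T)\times C_0^{0,\alpha}(\T).
\]

\subsection{Reformulation}
Since $R_{zz}=R(h_{zz}+h_z^2)$, the principal part of $\GG$ is $A(h)v$, where the linear operator $A(h)\colon Y\to W$ is given by
\[
A(h)(\tilde h,\tilde w)=\big(\Delta_h\tilde w,\ \tilde w,\ -\Pro(\rho\tilde h_{zz})\big),\qquad\rho=\sigma R(1+R_z^2)^{-3/2}.
\]
This operator is an isomorphism. Indeed, for $g$ of zero mean,
\begin{equation}\label{eq:invert}
-\Pro(\rho\tilde h_{zz})=g\quad\Longleftrightarrow\quad\tilde h_{zz}=\frac1\rho\Big(\frac{\langle g/\rho\rangle}{\langle1/\rho\rangle}-g\Big),
\end{equation}
which determines $\tilde h$. Moreover, $\Delta_h$ is uniformly elliptic with $C^{0,\alpha}$ coefficients and no term of order zero. By Schauder theory, its Dirichlet problem is therefore uniquely solvable in $C^{2,\tau}(\overline\Omega)$ for $0<\tau\le\alpha$, and
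\begin{equation}\label{eq:schauder}
\|\tilde w\|_{C^{2,\tau}}\le C\big(\|\Delta_h\tilde w\|_{C^{0,\tau}}+\|\tilde w|_{s=1}\|_{C^{2,\tau}}\big),
\end{equation}
with $C$ uniform for $h$ in bounded subsets of $C_0^{2,\alpha}(\T)$. See \cite[Theorems 3.7, 6.6 and 6.14]{GT}, which apply equally to the periodic cylinder; the symmetries are preserved by uniqueness.

We write $\NN(\lambda,v)=\GG(\lambda,v)-A(h)v$ for the lower-order terms and define
\[
\F\colon\R\times Y\to Y,\qquad\F(\lambda,v)=A(h)^{-1}\GG(\lambda,v)=v+A(h)^{-1}\NN(\lambda,v).
\]
A continuous map is called compact if it takes bounded sets to relatively compact sets.

\begin{lemma}\label{lem:F}
The map $\F$ is of class $C^2$, and $(\lambda,v)\mapsto\F(\lambda,v)-v$ is compact. At every zero of $\F$ we have $w\in C^{2,\alpha}(\overline\Omega)$.
\end{lemma}

\begin{proof}
If $g\in C^{2,1}_{\mathrm{loc}}(\R^n)$, then $u\mapsto g\circ u$ is of class $C^2$ from $C^{0,1}$ to $C^{0,\alpha}$. Indeed, for $j\le2$ the map $u\mapsto(D^jg)\circ u$ is continuous into $C^0$ and locally bounded into $C^{0,1}$. By interpolation it is continuous into the Banach algebra $C^{0,\alpha}$, and Taylor's formula with integral remainder gives the claim. By Lemma~\ref{lem:ode} we may take for $g$ the function $(\lambda,r,w)\mapsto f(r,\psi^\lambda(r)+w)$, or any of $\psi^\lambda$, $\psi^\lambda_r$, $\psi_{rr}^\lambda$, $U^\lambda$. Hence $\GG$ is of class $C^2$; for $\GG_2$ we use
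\[
\partial_z^2\psi^\lambda(R)=\psi_{rr}^\lambda(R)R_z^2+\psi^\lambda_r(R)R_{zz}.
\]
As $A(h)$ depends smoothly on $h$, the map $\F$ is of class $C^2$ as well.

The component $\NN_1$ contains no derivatives of $h$ or $w$, the component $\NN_2$ does not contain $w$, and $\NN_3$ contains no second derivatives. So on bounded sets, $\NN$ is bounded in $C^{0,\alpha}(\overline\Omega)\times C^{2,\alpha}(\T)\times C_0^1(\T)$. By \eqref{eq:invert} and \eqref{eq:schauder}, $A(h)^{-1}\NN$ is then bounded in $C_0^3(\T)\times C^{2,\alpha}(\overline\Omega)$, which embeds compactly in $Y$. This proves the other two assertions.
\end{proof}

\begin{lemma}\label{lem:bound}
A set of zeros of $\F$ on which $|\lambda|$, $\|h\|_{C^{2,\alpha}}$ and $\|w\|_\infty$ are bounded is relatively compact in $\R\times Y$.
\end{lemma}

\begin{proof}
On such a set, the local Lipschitz continuity of $f$, estimate \eqref{eq:schauder} and interpolation give
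\[
\|w\|_{C^{2,\alpha}}\le C(1+\|w\|_{C^{0,\alpha}})\le C'+\tfrac12\|w\|_{C^{2,\alpha}}.
\]
The set is therefore bounded, and a bounded set of zeros is relatively compact by Lemma~\ref{lem:F}.
\end{proof}

Comparing \eqref{eq:phi} with \eqref{eq:new}, we return to the variables $(\lambda,\eta,\phi)$ by the injective map
\begin{equation}\label{eq:Phi}
\Phi(\lambda,h,w)=\big(\lambda,\ R-d,\ w+\psi^\lambda(Rs)-d^2R^{-2}\psi^\lambda(ds)\big).
\end{equation}
As $\psi^\lambda(r)$ is of class $C^2$ in $(\lambda,r)$, the last component is a $C^1$ map into $C^1([0,1]\times\T)$. Hence $\Phi\in C^1(\R\times Y;\R\times X)$. We have $\Phi(\lambda,0)=(\lambda,0,0)$, and by the last assertion of Lemma~\ref{lem:F}, $\Phi$ maps the set of zeros of $\F$ onto the set of solutions.

\section{Local bifurcation}\label{sec:local}

\subsection{The linearised problem}
Since $\GG(\lambda,0)=0$, we have
\[
\LL(\lambda)\coloneqq\F_v(\lambda,0)=A(0)^{-1}\GG_v(\lambda,0).
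\]
The operator $\LL(\lambda)-I$ is compact, being the derivative of a compact map.

Now $\GG_1(\lambda,h,0)=0$ for \emph{all} $h$, so $h$ does not occur in the linearisation of $\GG_1$. To first order, $R=d+dh$ and $\kappa=-1/d+dh_{zz}+h/d$. Writing $c=c(\lambda)$, $m=m(\lambda)$ and using \eqref{eq:Ur}, we read off
\begin{equation}\label{eq:lin}
\GG_v(\lambda,0)(h,w)=
\begin{pmatrix}
d^{-2}\Delta_yw+w_{zz}+V^\lambda w\\
w+ch\\
c\,\Pro(2w+w_s)-bh-\sigma dh_{zz}
\end{pmatrix},
\end{equation}
where
\[
V^\lambda(s)=f_\psi(ds,\psi^\lambda(ds)),\qquad b=\frac\sigma d+\frac{F(m)^2}{d^2}+c\,(d^2\gamma+FF')(m).
\]

Separation of variables leads to
\begin{equation}\label{eq:beta}
\tilde\beta_{ss}+\frac3s\tilde\beta_s+d^2(V^\lambda+\mu)\tilde\beta=0,\qquad\tilde\beta_s(0)=0.
\end{equation}
By the contraction argument of Lemma~\ref{lem:ode}, the solutions of \eqref{eq:beta} in $C^2([0,1])$ are the multiples of one solution $\tilde\beta^{\mu,\lambda}$ with $\tilde\beta^{\mu,\lambda}(0)=1$, and $\tilde\beta^{\mu,\lambda}(1)$, $\tilde\beta_s^{\mu,\lambda}(1)$ are $C^1$ functions of $\lambda$. Suppose that $c\ne0$. If $\tilde\beta^{\mu,\lambda}(1)\ne0$, let $\beta^{\mu,\lambda}=\tilde\beta^{\mu,\lambda}/\tilde\beta^{\mu,\lambda}(1)$ and
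\begin{align*}
\D(\mu,\lambda)&=\beta_s^{\mu,\lambda}(1)+2+\frac{b+\sigma d\mu}{c^2}\\
&=\beta_s^{\mu,\lambda}(1)+2+\frac{\sigma(1+\mu d^2)}{dc^2}+\frac{F(m)^2}{d^2c^2}+\frac{(d^2\gamma+FF')(m)}c.
\end{align*}
Otherwise let $\D(\mu,\lambda)=\infty$. This is the dispersion function of \cite{EWW}. The hypotheses made there at a point $\lambda_0\in\R$ are
\begin{equation}\label{H}\tag{H}
\begin{gathered}
c(\lambda_0)\ne0,\qquad\tilde\beta^{0,\lambda_0}(1)\ne0,\\
\D(-(k\nu)^2,\lambda_0)=0\ \text{ for exactly one integer }k=k_0\ge1,
\end{gathered}
\end{equation}
and, with $\mu_0=-(k_0\nu)^2$,
\begin{equation}\label{Tr}\tag{T}
\D_\lambda(\mu_0,\lambda_0)\ne0.
\end{equation}

\subsection{Kernel and range}
Assume \eqref{H}. For $v=(h,w)\in Y$, let $h_k$ and $w_k(s)$ be the Fourier coefficients belonging to $\cos(k\nu z)$, $k\ge0$. Put $\ell(v)=h_{k_0}$ and
\[
v_*=A(0)^{-1}\big(0,0,\cos(k_0\nu z)\big),\qquad
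v_0=\big(1,-c(\lambda_0)\beta^{\mu_0,\lambda_0}(s)\big)\cos(k_0\nu z).
\]
The vector $v_*$ represents a sinusoidal pressure applied to the surface.

\begin{lemma}\label{lem:fourier}
Assume \eqref{H}, let $\lambda$ be close to $\lambda_0$, and let $\LL(\lambda)v=av_*$ for some $v\in Y$ and $a\in\R$. Then
\begin{equation}\label{eq:a}
a=-c(\lambda)^2\,\D(\mu_0,\lambda)\,\ell(v).
\end{equation}
If $\lambda=\lambda_0$, then $a=0$ and $v=\ell(v)v_0$. In particular, $v_*\notin\im\LL(\lambda_0)$.
\end{lemma}

\begin{proof}
Let $\mu=-(k\nu)^2$. By \eqref{eq:lin}, $w_k$ solves \eqref{eq:beta}, so it is a multiple of $\tilde\beta^{\mu,\lambda}$. Moreover,
\begin{equation}\label{eq:modes}
\begin{aligned}
w_k(1)+ch_k&=0&&(k\ge0),\\
c\big(2w_k(1)+w_k'(1)\big)-(b+\sigma d\mu)h_k&=a\delta_{kk_0}&&(k\ge1).
\end{aligned}
\end{equation}
If $\tilde\beta^{\mu,\lambda}(1)\ne0$, these equations say that
\begin{equation}\label{eq:modes2}
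w_k=-ch_k\beta^{\mu,\lambda}\quad(k\ge0),\qquad-c^2\D(\mu,\lambda)h_k=a\delta_{kk_0}\quad(k\ge1).
\end{equation}
By \eqref{H} and continuity, this applies to $k=k_0$ and gives \eqref{eq:a}.

Now let $\lambda=\lambda_0$. Then $a=0$, and the $k_0$-th mode of $v$ is $\ell(v)v_0$. It remains to show that the modes $k\ne k_0$ vanish. Whenever $\tilde\beta^{\mu,\lambda_0}(1)\ne0$, and in particular for $k=0$, this follows from \eqref{eq:modes2}, because $h_0=0$ and $\D(\mu,\lambda_0)\ne0$ for $k\ge1$, $k\neq k_0$. If instead $\tilde\beta^{\mu,\lambda_0}(1)=0$, then $k\ge1$ and $w_k(1)=0$. Now \eqref{eq:modes} gives $h_k=0$ and $w_k'(1)=0$, so $w_k=0$ by uniqueness for the Cauchy problem at $s=1$.
\end{proof}

\subsection{Transversality condition and index}
If a linear operator $T$ is invertible and $T-I$ is compact, its Leray--Schauder index is $i(T)=(-1)^n$, where $n$ counts the negative eigenvalues of $T$ with algebraic multiplicity. The index is locally constant and multiplicative.

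\begin{lemma}\label{lem:factor}
Assume \eqref{H}. Then:
\begin{enumerate}[label=(\roman*)]
\item $\ker\LL(\lambda_0)=\R v_0$;
\item $\LL_\lambda(\lambda_0)v_0\notin\im\LL(\lambda_0)$ if and only if \eqref{Tr} holds;
\item if $\lambda$ is close to $\lambda_0$ and $\D(\mu_0,\lambda)\ne0$, then $\LL(\lambda)$ is invertible and $i(\LL(\lambda))=\pm\sgn\D(\mu_0,\lambda)$, with a sign $\pm$ independent of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B(\lambda)=\LL(\lambda)+\ell(\cdot)v_*$. If $B(\lambda_0)v=0$, then Lemma~\ref{lem:fourier} with $a=-\ell(v)$ gives first $\ell(v)=0$ and then $v=0$. By the Fredholm alternative $B(\lambda_0)$ is invertible, and so is $B(\lambda)$ for $\lambda$ near $\lambda_0$. Define the $C^1$ functions
\[
v(\lambda)=B(\lambda)^{-1}v_*,\qquad a(\lambda)=1-\ell(v(\lambda)).
\]
Directly from these definitions,
\begin{equation}\label{eq:factor}
\LL(\lambda)v(\lambda)=a(\lambda)v_*,\qquad\LL(\lambda)=B(\lambda)\big(I-\ell(\cdot)v(\lambda)\big).
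\end{equation}
Lemma~\ref{lem:fourier} now shows that $a(\lambda_0)=0$ and $v(\lambda_0)=v_0$. So $v_0$ lies in the kernel, and by the same lemma it spans it. This is (i). Furthermore, \eqref{eq:a} becomes
\begin{equation}\label{eq:aD}
a(\lambda)=-c(\lambda)^2\big(1-a(\lambda)\big)\D(\mu_0,\lambda).
\end{equation}
Differentiating the first identity in \eqref{eq:factor} at $\lambda_0$, we thus find
\[
\LL_\lambda(\lambda_0)v_0+\LL(\lambda_0)v'(\lambda_0)=-c(\lambda_0)^2\D_\lambda(\mu_0,\lambda_0)\,v_*.
\]
Since $v_*\notin\im\LL(\lambda_0)$, this proves (ii).

Finally, $I-\ell(\cdot)v(\lambda)$ is the identity on $\ker\ell$ and multiplication by $a(\lambda)$ on the complementary line $\R v(\lambda)$. If $a(\lambda)\ne0$, then by \eqref{eq:factor} the operator $\LL(\lambda)$ is invertible with index $i(B(\lambda_0))\sgn a(\lambda)$. Now (iii) follows from \eqref{eq:aD}.
\end{proof}

\subsection{Result on local bifurcation}
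We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form; see \cite[Theorem I.5.1]{K}.

\begin{theorem}\label{thm:CR}
Let $Y$ be a real Banach space and let $\F\in C^2(\R\times Y;Y)$ satisfy $\F(\cdot,0)=0$. Suppose that $\F_v(\lambda_0,0)$ is Fredholm of index zero with kernel $\R v_1$, and that $\F_{\lambda v}(\lambda_0,0)v_1\notin\im\F_v(\lambda_0,0)$. Then there is a $C^1$ curve $(\lambda^t,v^t)$, $|t|<\varepsilon$, of zeros of $\F$ with $\lambda^0=\lambda_0$ and $v^t=tv_1+o(t)$, which contains all zeros with $v\ne0$ in some neighbourhood of $(\lambda_0,0)$. Here $\varepsilon>0$ may be taken arbitrarily small.
\end{theorem}

The next result is \cite[Theorem 4.6]{EWW}.

\begin{theorem}\label{thm:local}
Assume \eqref{H} and \eqref{Tr}. Then there is a $C^1$ curve of solutions $(\lambda^t,\eta^t,\phi^t)\in\R\times X$, $|t|<\varepsilon$, which passes through $(\lambda_0,0,0)$ at $t=0$ and has $\eta^t\ne0$ for $t\ne0$. It contains all nontrivial solutions in some neighbourhood of $(\lambda_0,0,0)$ in $\R\times X$, and
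\[
(\eta^t,\phi^t)=t\Big(-\frac d{c(\lambda_0)},\ \beta^{\mu_0,\lambda_0}(s)-\frac{U^{\lambda_0}(ds)}{c(\lambda_0)}\Big)\cos(k_0\nu z)+o(t)\quad\text{in }X.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:F} and \ref{lem:factor}, Theorem~\ref{thm:CR} applies with $v_1=-v_0/c(\lambda_0)$. Let $(\lambda^t,\eta^t,\phi^t)=\Phi(\lambda^t,v^t)$. By \eqref{eq:Phi}, the derivative of $\Phi$ at $(\lambda_0,0)$ is
\[
(\dot\lambda,h,w)\mapsto\big(\dot\lambda,\ dh,\ w+U^{\lambda_0}(ds)h\big).
\]
This gives the expansion, and hence $\eta^t\ne0$ for small $t\ne0$.

Now suppose that solutions $\Phi(\lambda_n,h_n,w_n)$ tend to $(\lambda_0,0,0)$ in $\R\times X$, where the subscript $n$ numbers the terms of a sequence. Then $h_n\to0$ in $C^{2,\alpha}(\T)$, and $w_n\to0$ uniformly by \eqref{eq:Phi}. Lemma~\ref{lem:bound} shows that $(h_n,w_n)\to0$ in $Y$. For large $n$ these solutions are therefore trivial or lie on the curve.
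\end{proof}

\section{Global bifurcation}\label{sec:global}

Since $\F$ is defined on all of $\R\times Y$, we need Rabinowitz' theorem \cite{Rabinowitz} only for the whole space. The version below is \cite[Theorem II.3.3]{K}, where the change of index is called an odd crossing number.

\begin{theorem}\label{thm:R}
Let $Y$ be a real Banach space and let $\F\colon\R\times Y\to Y$ satisfy $\F(\cdot,0)=0$. Suppose that $(\lambda,v)\mapsto\F(\lambda,v)-v$ is compact and that $\F_v(\lambda,0)$ exists and is continuous in $\lambda$. Suppose also that $\F_v(\lambda,0)$ is invertible for $\lambda\ne\lambda_0$ near $\lambda_0$, with opposite Leray--Schauder indices on the two sides of $\lambda_0$. Then $(\lambda_0,0)$ lies in the closure of the set of zeros of $\F$ with $v\ne0$. Its connected component in this closure is unbounded or contains a point $(\lambda_1,0)$ with $\lambda_1\ne\lambda_0$.
\end{theorem}

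To express unboundedness in terms of the vorticity we use a standard consequence of the maximum principle.

\begin{lemma}\label{lem:sup}
Let $5/2<p<\infty$ and $\psi\in C^2(\overline{\Omega_R})$. Then
\[
\|\psi\|_\infty\le\max_{\partial\Omega_R}|\psi|+C\|\Delta\psi\|_{L^p(\Omega_R)},
\]
where $C$ depends only on $p$, $L$ and an upper bound for $R$.
\end{lemma}

\begin{proof}
Extend $g=-\Delta\psi$ by zero and regard it as a function on $\R^5$ which is periodic in $z$. Let $\Gamma(\xi)=|\xi|^{-3}/(8\pi^2)$ be the Newtonian kernel. The conjugate exponent $p'$ satisfies $3p'<5$. Hence, for $\xi$ in the closed fluid domain, the $L^{p'}$ norm of $\Gamma(\xi-\cdot)$ over the $j$-th period of the domain, counted from $\xi$, is at most $C(1+|j|)^{-3}$. H\"older's inequality and summation over $j\in\mathbb Z$ give $|\Gamma*g|\le C\|g\|_{L^p(\Omega_R)}$ on $\overline{\Omega_R}$. The function $\psi-\Gamma*g$ is periodic, harmonic in $\Omega_R$ and continuous up to the boundary, so the maximum principle completes the proof.
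\end{proof}

We now come to the main theorem. For a solution $(\lambda,\eta,\phi)$, let $\Psi=r^2\psi$ be the stream function given by \eqref{eq:phi}, and let $Z_\eta\subset\R^3$ be one period of the physical fluid domain.

\begin{theorem}\label{thm:global}
Assume \eqref{H}, and assume that $\D(\mu_0,\cdot)$ changes sign strictly at $\lambda_0$, as it does if \eqref{Tr} holds. Then $(\lambda_0,0,0)$ lies in the closure in $\R\times X$ of the set of nontrivial solutions. Its connected component $\mathcal C$ in this closure has at least one of the following properties.
\begin{enumerate}[label=(\roman*)]
\item There are solutions $(\lambda_n,\eta_n,\phi_n)\in\mathcal C$ for which
\begin{enumerate}[label=(\alph*)]
\item $|\lambda_n|\to\infty$, or
\item $\|\eta_n\|_{C^{2,\alpha}(\T)}\to\infty$, or
\item for every $p\in(5/2,\infty)$, and in particular for $p=5/(2-\alpha)$,
\[
\big\|r^{2/p}\gamma(\Psi_n)+r^{2/p-2}(FF')(\Psi_n)\big\|_{L^p(Z_{\eta_n})}\to\infty.
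\]
\end{enumerate}
\item There is a number $\lambda_1\ne\lambda_0$ with $(\lambda_1,0,0)\in\mathcal C$.
\item There are solutions $(\lambda_n,\eta_n,\phi_n)\in\mathcal C$ such that $\eta_n$ converges in $C_0^{2,\tau}(\T)$, for every $\tau\in(0,\alpha)$, to a profile $\eta$ which touches the axis, that is, $\min\eta=-d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:F} and \ref{lem:factor}(iii), Theorem~\ref{thm:R} applies to $\F$. Let $\mathcal K\subset\R\times Y$ be the component it provides, which consists of zeros of $\F$. The map $\Phi$ is continuous and takes zeros with $v\ne0$ to nontrivial solutions. This proves the first assertion and shows that $\Phi(\mathcal K)\subset\mathcal C$.

If $\mathcal K$ is bounded, then (ii) holds. Otherwise choose $(\lambda_n,h_n,w_n)\in\mathcal K$ with norm tending to infinity, let $(\lambda_n,\eta_n,\phi_n)$ be its image under $\Phi$, and put $R_n=d+\eta_n$. Unless (a) or (b) holds along a subsequence, $|\lambda_n|$ and $\|\eta_n\|_{C^{2,\alpha}}$ are bounded. If in addition $\inf_n\min R_n=0$, the Arzel\`a--Ascoli theorem yields a subsequence as in (iii).

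In the remaining case, $h_n=\Pro\log R_n$ is bounded in $C^{2,\alpha}(\T)$. Lemma~\ref{lem:bound} then forces $\|w_n\|_\infty\to\infty$, and so $\|\psi_n\|_\infty\to\infty$ by \eqref{eq:new}. The boundary values $m(\lambda_n)/R_n^2$ of $\psi_n$ stay bounded. Hence $\|\Delta\psi_n\|_{L^p(\Omega_{R_n})}\to\infty$ for every $p\in(5/2,\infty)$, by Lemma~\ref{lem:sup}. This is (c), because
\begin{align*}
\|\Delta\psi\|^p_{L^p(\Omega_R)}&=2\pi^2\int_0^L\!\!\int_0^{R(z)}|f(r,\psi)|^p\,r^3\,\mathrm dr\,\mathrm dz\\
&=\pi\big\|r^{2/p}\gamma(\Psi)+r^{2/p-2}(FF')(\Psi)\big\|^p_{L^p(Z_\eta)}
\end{align*}
for every solution.
\end{proof}

\begin{remark}
Under \eqref{Tr} and with $p=5/(2-\alpha)$, Theorem~\ref{thm:global} is \cite[Theorem 6.2]{EWW}. The condition $c(\lambda_0)\ne0$ is implicit in that statement, since $\D(\cdot,\lambda_0)$ is otherwise undefined. The condition $\lambda_0\ne0$ which appears there is not needed.
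\end{remark}

\end{document}
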